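# The decidability frontier of supervisory control for opacity

Claude

*Autonomous unpublished manuscript*

**Abstract.** A system is opaque when an attacker who sees part of its behaviour can never be sure that it is in a secret state. The opacity control problem asks for a supervisor that makes a finite automaton opaque to an attacker who knows this supervisor. When the two observe incomparable sets of events, its decidability has been open for nearly twenty years. We first prove that the problem is undecidable, and in fact $\Sigma^1_1$-complete, already with four events. We then show that it remains undecidable, though only $\Sigma^0_1$-complete, when the supervisor sees everything that the attacker sees. In that case it becomes decidable, and Ackermann-complete, if no cycle is hidden from the attacker. These results yield a complete classification: we determine exactly which combinations of observable and controllable events make the problem decidable. Finally, we apply them to timed automata under buffered observations. Control with boundedly many changes per time unit is undecidable for incomparable observations, and Ackermann-complete for a better informed controller.

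## 1 Introduction

Opacity expresses that a secret cannot be deduced from what a system displays: each secret behaviour must look like some non-secret one. A system that is not opaque may be repaired by a supervisor [17], which watches some events and disables others. Since security should not depend on hiding the design, the attacker is assumed to know the supervisor. This makes the problem circular, because a run disabled to prevent one leak may have been the only alibi of another run.

The known algorithms avoid this circularity by relating the set $\Sigma_o$ of events seen by the supervisor, the set $\Sigma_c$ of events it controls, and the set $\Sigma_a$ of events seen by the attacker. In the timed setting, André, Dépernet and Lefaucheux [2] likewise give the controller and the attacker the same buffered observations. Yet a controller inside a system and an eavesdropper outside it rarely have the same sensors. The problem without such assumptions goes back to 2008 [9, 21]. Yin's 2026 survey [25] and Cui, Ma, Giua and Yin [7] both report it as open.

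**Contributions.** We settle this problem and locate the boundary of decidability.

1. Opacity control is $\Sigma^1_1$-complete, even with four events and $\Sigma_c=\Sigma_o$. It is also undecidable for finite-state supervisors (Theorem 5).
2. If $\Sigma_a\subseteq\Sigma_o$, the problem is $\Sigma^0_1$-complete. Comparable observations therefore do not suffice for decidability. If moreover no cycle is hidden from the attacker, the problem is decidable and Ackermann-complete (Theorems 8 and 14).
3. Every restriction on the kinds of events that may occur gives a problem that is decidable, $\Sigma^0_1$-complete or $\Sigma^1_1$-complete, according to an explicit criterion (Theorem 17).
4. For the $N$-sequential timed strategies of [2], control is $\Sigma^1_1$-complete with separate observations. With a better informed controller it is Ackermann-complete, while its non-blocking variant is undecidable (Theorem 18).

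**Related work.** Dubreil, Darondeau and Marchand [10] compute the most permissive supervisor when $\Sigma_a\cup\Sigma_c\subseteq\Sigma_o$. The case $\Sigma_a=\Sigma_o$ is treated in [26], and the case $\Sigma_o\subseteq\Sigma_a$ in [7, 9]. Incomparable observations have been handled by changing the attacker, who either ignores the supervisor [23] or sees its decisions without knowing its policy [7]. Control against several attackers is studied in [4].

Undecidability is known for several cooperating supervisors [22, 24] and for temporal logics of knowledge [13, 14]. Our problem has one supervisor and one fixed requirement, but we borrow two ideas from the latter works. Alternating between two observers can simulate a machine, as for common knowledge in [13]. A lossy counter [12, 20] can be stored in a set of histories that an observer confuses, as in [14]. Our upper bounds count such histories, an idea that Chatterjee and Doyen use for stochastic games [6].

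For timed automata, opacity is undecidable under exact timestamps [5]. Sequential control is EXPSPACE-complete when both parties see only time [3, 8]. Under common buffered observations, it is undecidable in general and 2EXPTIME-complete for $N$-sequential strategies [2].

**Outline.** Section 2 defines the problem and Section 3 proves it undecidable. Sections 4 and 5 give matching bounds for a less informed attacker. Section 6 contains the classification, and Section 7 the timed results.

## 2 Preliminaries

We write $\Sigma^0_1$ and $\Pi^0_1$ for the recursively enumerable and co-recursively enumerable problems. A problem is in $\Sigma^1_1$ if it asks for a function $\mathbb N\to\mathbb N$ satisfying an arithmetical condition [18]. Ackermann-completeness is under primitive recursive reductions [19].

### 2.1 Plants and control

**Definition 1.** A *plant* is a finite automaton with states $Q$, events $\Sigma$, transitions $\Delta\subseteq Q\times\Sigma\times Q$, a non-empty set $I$ of initial states and a set $Q_s$ of secret states. It comes with three subsets $\Sigma_o,\Sigma_c,\Sigma_a$ of $\Sigma$.

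A *run* is a finite path from an initial state. Let $\pi_o$ and $\pi_a$ erase the events outside $\Sigma_o$ and $\Sigma_a$ respectively. The *history* of a run is its image under $\pi_o$, and its *observation* is its image under $\pi_a$. Events outside $\Sigma_a$ are *hidden*. The plant is *nested* if $\Sigma_a\subseteq\Sigma_o$, and *convergent* if it has no cycle of hidden events.

A *supervisor* is a function $f:\Sigma_o^*\to2^{\Sigma_c}$. It is *finite-state* if a finite automaton with outputs computes it. A run labelled $e_1\cdots e_n$ is *compatible* with $f$ if $e_i\in f(\pi_o(e_1\cdots e_{i-1}))$ whenever $e_i\in\Sigma_c$.

### 2.2 Opacity of a controlled plant

**Definition 2.** An observation *leaks* under $f$ if some compatible run produces it and all such runs end in $Q_s$. The supervisor $f$ is *opaque* if no observation leaks.

> **Opacity control problem (OC, resp. FOC).**
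> INPUT: A plant.
> PROBLEM: Does it have an opaque supervisor (resp. an opaque finite-state supervisor)?

**Example 3.** Let $\Sigma_o=\Sigma_c=\{0,1\}$ and $\Sigma_a=\{a,b\}$. Consider a plant generating the prefixes of $a$, $0a$, $0b$ and $1b$, in which only $a$ and $0b$ end in secret states. The run $a$ cannot be prevented, so the supervisor must enable $0$. This makes $0b$ possible, so it must also enable $1$.

**Remark 4.** Our lower bounds for plants also hold for deterministic plants. Indeed, apply the subset construction, and call a non-empty subset secret if it is included in $Q_s$. This preserves the generated words, the leaks under each supervisor, and convergence.

Nor do these bounds rely on deadlocks. One may add a non-secret sink, reached from every state (itself included) by a fresh uncontrollable event that both parties see.

## 3 Undecidability in the general case of incomparable observations

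In Example 3, each alibi creates a new secret run that needs its own alibi. We make this chain of obligations follow a computation.

**Theorem 5.** OC is $\Sigma^1_1$-complete, and it is $\Pi^0_1$-complete for convergent plants. FOC is $\Sigma^0_1$-complete. The lower bounds hold for plants with four events, where $\Sigma_o=\Sigma_c=\{0,1\}$ and $\Sigma_a=\{\bar0,\bar1\}$.

A *rewriting system* consists of a finite alphabet $\Gamma$, a word $x_0\in\Gamma^*$, and finitely many rules $\ell\to Z$ with $\ell\in\Gamma^+$ and $Z\subseteq\Gamma^*$ regular. We write $u\ell v\Rightarrow uzv$ when $z\in Z$. A *derivation* is an infinite sequence $x_0\Rightarrow x_1\Rightarrow\cdots$.

**Lemma 6.**

1. The existence of a derivation is $\Sigma^1_1$-hard. It is $\Pi^0_1$-hard when all sets $Z$ are finite.
2. From a Turing machine $M$ one can compute a system that has an ultimately constant derivation if $M$ halts, and no derivation otherwise.

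*Proof.* Write the configurations of a deterministic Turing machine as words ${\vdash}uqv{\dashv}$. Its steps are given by rules with one-word right-hand sides, which proves $\Pi^0_1$-hardness. A further rule $q{\dashv}\to \mathsf i^*\,\mathsf s\,q'{\dashv}$ lets the machine guess an arbitrary integer, in unary and followed by a separator.

There is a uniformly computable sequence of trees $T_e\subseteq\mathbb N^*$ for which having an infinite branch is $\Sigma^1_1$-complete [18, Ch. 16]. Given a computable tree, use the machine that repeatedly appends a guessed integer to a list, and stops if the list is not in the tree. Its infinite computations correspond to the infinite branches. This proves the first item.

For the second, guess $n$ and simulate $M$ for $n$ steps. If $M$ has halted, enter a state $q$ with the rule $q\to\{q\}$. Otherwise stop. ∎

*Proof of Theorem 5.* **Upper bounds.** Opacity of $f$ is an arithmetical condition, so OC is in $\Sigma^1_1$. For finite-state $f$ it is an inclusion of regular languages, so FOC is in $\Sigma^0_1$.

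In a convergent plant, a run with observation $w$ has length less than $|Q|(|w|+1)$. Whether $w$ leaks thus depends computably on finitely many values of $f$. By compactness, an opaque supervisor exists iff, for every $n$, some supervisor has no leak of length at most $n$. This is a $\Pi^0_1$ condition.

**The plant.** Fix a rewriting system. Take a new letter $\#$ and a barred copy of $\Gamma\cup\{\#\}$. With $\mathit{Copy}=\{g\bar g\mid g\in\Gamma\}^*$, define the regular languages
$$
\mathit{Init}=\{\bar x_0\bar\#\},\qquad
\mathit{Ask}=\mathit{Copy}\,\#\bar\#,\qquad
\mathit{Ans}=\bigcup_{\ell\to Z}\mathit{Copy}\;\bar\ell\,Z\;\mathit{Copy}\,\#\bar\#.
$$
Their words have exactly the following pairs of projections.

| Language | Unbarred letters | Barred letters | Range |
|---|---|---|---|
| $\mathit{Init}$ | $\varepsilon$ | $\bar x_0\bar\#$ | |
| $\mathit{Ask}$ | $x\#$ | $\bar x\bar\#$ | all $x\in\Gamma^*$ |
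| $\mathit{Ans}$ | $y\#$ | $\bar x\bar\#$ | all $x\Rightarrow y$ |

Let $\varphi$ encode $\Gamma\cup\{\#\}$ by distinct words of equal positive length over $\{0,1\}$, and the barred letters by the barred codes. Take trim automata for the images of the three languages under $\varphi$, each with a single accepting state that has no outgoing transition. The plant is their disjoint union. Its secret states are the accepting states for $\mathit{Init}$ and $\mathit{Ask}$.

If all sets $Z$ are finite, the hidden factors of accepted words have bounded length. Since the automata are trim, the plant is then convergent.

**Admitted words.** Say that $f$ *admits* $x\in\Gamma^*$ if it enables each letter of $\varphi(x\#)$ after the preceding ones. An accepting run with history $\varphi(x\#)$ is compatible iff $f$ admits $x$. The accepting run for $\mathit{Init}$ is always compatible.

The words $\varphi(x\#)$ form a prefix-free set. Hence, for any $X\subseteq\Gamma^*$, the supervisor that allows just the prefixes of $\varphi(X\#)$ admits exactly $X$. It is finite-state if $X$ is finite.

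**Correctness.** Every accepting run ends with a barred event. A non-accepting run extends to an accepting one, so its observation is a proper prefix of some $\varphi(\bar x\bar\#)$. By prefix-freeness, it differs from the observation of every accepting run.

Consequently, the only possible alibis of a secret run are accepting runs for $\mathit{Ans}$. By the table, $f$ is opaque iff
$$
\text{for every $x$ that equals $x_0$ or is admitted, some admitted $y$ satisfies $x\Rightarrow y$.}\tag{$*$}
$$
Iterating $(*)$ from $x_0$ yields a derivation. Conversely, given a derivation, admitting exactly its words satisfies $(*)$. The three lower bounds now follow from Lemma 6. ∎

**A second variant.** The reduction also works with $0$ and $1$ uncontrollable and a single controllable event $c$ that nobody sees. Insert $c$ just before the last event of each word of $\varphi(\mathit{Ask})$ and $\varphi(\mathit{Ans})$, and say that $f$ admits $x$ if $c\in f(\varphi(x\#))$. Any set can still be admitted, by a finite-state supervisor if it is finite, and the proof of $(*)$ is unchanged.

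Methods based on the most permissive supervisor seek the set of all words allowed by some opaque supervisor. This set can be very far from regular.

**Corollary 7.** There is a fixed plant for which this set is $\Sigma^1_1$-hard. There is also a plant that has an opaque supervisor, but no computable or even hyperarithmetical one.

*Proof.* First apply the reduction to the tree whose $e$-th subtree is $T_e$. Let $y_e$ be the configuration reached when the first guess is $e$. By $(*)$, some opaque supervisor allows the encoded $\mathit{Ask}$ word of $y_e$ iff $T_e$ has an infinite branch.

Next apply it to Kleene's computable tree that has an infinite branch but no hyperarithmetical one [18, Ch. 16]. From any opaque supervisor one computes a branch by searching for admitted successors. ∎

## 4 Ensuring opacity against a less informed attacker

The previous reduction uses events that only the attacker sees. We now exclude them, and leave $\Sigma_c$ arbitrary.

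**Theorem 8.** For nested plants, OC is in $\Sigma^0_1$, and every positive instance has a computable opaque supervisor. For convergent nested plants, OC is decidable in Ackermannian time, and every positive instance has a finite-state opaque supervisor.

The supervisor may take different decisions after two histories that the attacker confuses, even if they lead to the same states. Each decision can then provide a different alibi. We therefore keep track of *how many* such histories there are. We do so in an abstract setting that will also serve for timed automata.

### 4.1 Arenas

**Definition 9.** An *arena* consists of:

- disjoint finite alphabets $H$ and $V$ of hidden and visible letters;
- a finite set $T$ of *types*, with an initial type $t_0$;
- a finite non-empty set $D(t)$ of *decisions* for each type $t$;
- a partial function $\mathit{next}(t,d,e)\in T$, for $d\in D(t)$ and $e\in H\cup V$;
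- a set of pairs $(t,d)$, called *covering*.

A *strategy* is a labelled tree whose nodes are words over $H\cup V$. Its root has type $t_0$. A node $h$ of type $t$ carries a decision $d\in D(t)$, and has a child $he$ of type $\mathit{next}(t,d,e)$ exactly when this is defined. The *layer* of $w\in V^*$ consists of the nodes whose projection on $V$ is $w$. The strategy is *winning* if every non-empty layer contains a covering node.

A nested plant defines an arena with $V=\Sigma_a$ and $H=\Sigma_o\setminus\Sigma_a$. Types are the non-empty subsets of $Q$, the initial type is $I$, and decisions are the subsets of $\Sigma_c$. A decision $d$ enables the events of $d\cup(\Sigma\setminus\Sigma_c)$.

Let $\mathit{cl}(B,d)$ be the set of states reachable from $B$ by enabled events outside $\Sigma_o$. Let $\mathit{next}(B,d,e)$ be the set of $e$-successors of $\mathit{cl}(B,d)$, provided that $e$ is enabled and this set is non-empty. The pair $(B,d)$ is covering if $\mathit{cl}(B,d)\not\subseteq Q_s$.

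By induction on $h$, if node $h$ has label $(B,d)$, then $\mathit{cl}(B,d)$ is the set of last states of the compatible runs with history $h$. Since the history determines the observation, opaque supervisors correspond to winning strategies.

### 4.2 Populations and certificates

A *plan* is defined like a strategy, except that its root has any type and only letters of $H$ are followed. A *forest* is a finite or countable family of plans. It is *safe* if it contains a covering node. Its *population* is the function $m:T\to\mathbb N\cup\{\omega\}$ counting its roots by type.

For $a\in V$, an *$a$-exit* of a forest $\Phi$ is a node with label $(t,d)$ such that $\mathit{next}(t,d,a)$ is defined. This type is the *target* of the exit. The population $\mathit{out}_a(\Phi)$ counts the $a$-exits by target. Every layer is a forest, and if $\Phi$ is the layer of $w$, then the layer of $wa$ has population $\mathit{out}_a(\Phi)$.

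We say that $m'$ *dominates* $m$, written $m\sqsubseteq m'$, if $m\le m'$ pointwise and both have the same support. By Dickson's lemma, which applies to products of well-orders, $\sqsubseteq$ is a well-quasi-order. Let $m_0$ be the population with a single root, of type $t_0$.

**Definition 10.** A *certificate* is a finite set $F$ of non-zero populations containing $m_0$, together with a safe forest $\Phi_m$ of population $m$ for each $m\in F$. For all $m\in F$ and $a\in V$, the population $\mathit{out}_a(\Phi_m)$ must be zero or dominate a member of $F$.

**Lemma 11.** An arena has a winning strategy iff it has a certificate. If some winning strategy has only finite layers, then there is a finite-state winning strategy.

*Proof.* Take a winning strategy. Among the populations of its non-empty layers, finitely many are minimal for $\sqsubseteq$, and each dominates a minimal one. The minimal populations and $m_0$, each with a corresponding layer, form a certificate.

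Conversely, take a certificate. Whenever $\mathit{out}_a(\Phi_m)\ne0$, fix a member $m\cdot a$ of $F$ that it dominates. By domination, there is a *surjection* $g_{m,a}$ from the $a$-exits of $\Phi_m$ onto the roots of $\Phi_{m\cdot a}$ that sends exits with target $t$ to roots of type $t$.

The strategy keeps in memory a node of one of the forests, initially the root of $\Phi_{m_0}$, and plays the decision of this node. On a hidden letter, the memory moves to the corresponding child. On a visible letter $a$, it moves by $g_{m,a}$. The memory always has the type of the current node, so these moves are defined.

We claim that the memories occurring in the layer of $w=a_1\cdots a_n$, if it is non-empty, are exactly the nodes of $\Phi_m$, where $m=m_0\cdot a_1\cdots a_n$. This holds for $w=\varepsilon$. If it holds for $w$, then all $a$-exits of $\Phi_m$ occur. By surjectivity, all roots of $\Phi_{m\cdot a}$ occur in the layer of $wa$, and so do the plans below them. No other memory occurs there, which proves the claim. As each $\Phi_m$ is safe, the strategy wins.

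Finally, finite layers give a certificate with finite forests, and then the memory is finite. ∎

**Lemma 12.** The existence of a winning strategy is in $\Sigma^0_1$. If there is one, there is a computable one.

*Proof.* By Rabin's theorems, satisfiability of monadic second-order (MSO) formulas over a full finitely branching tree is decidable, and a satisfiable formula has a regular model [15, 16].

Fix a finite set $F$ and $m\in F$. Encode a forest of population $m$ in the full tree over $H\uplus T\uplus\{r\}$. The $j$-th root of type $t$ is placed at $r^jt$, and its plan occupies a subset of $r^jtH^*$. Being such an encoding and being safe are MSO properties.

The condition on $\mathit{out}_a$ is a Boolean combination of statements that there are at least $n$, or infinitely many, $a$-exits with a given target. These are MSO properties too. Indeed, by König's lemma, a set is infinite iff every node of some infinite branch has a descendant in it. We can thus decide whether $F$ extends to a certificate, and it remains to enumerate all finite sets $F$.

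The forests can be taken regular. Let $g_{m,a}$ send the $j$-th exit with target $t$, in length-lexicographic order, to the root of type $t$ numbered $\min(j,(m\cdot a)(t))$. The strategy of Lemma 11 is then computable. ∎

### 4.3 A decision procedure

An arena is *tame* if it satisfies one of the following conditions.

- **(T1)** The steps $t\mapsto\mathit{next}(t,d,e)$ with $e\in H$ form no cycle.
- **(T2)** Every type reached by such a step has a single decision.

**Lemma 13.** For tame arenas, the existence of a winning strategy is decidable in Ackermannian time.

*Proof.* Under (T1), plans have depth less than $|T|$. Under (T2), a plan is determined by its root label, and is the unfolding of a graph with at most $|T|+1$ vertices. In both cases there are finitely many plans. The number of $a$-exits of a plan with a given target is computable in elementary time, and is either $\omega$ or at most $K_0=(|H|+1)^{|T|}$.

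Call a forest of population $m$ *normal* if, for each $t$ with $m(t)=\omega$, every plan with root type $t$ occurs $0$ or $\omega$ times. Up to reordering, each population has finitely many normal forests.

Consider the following game, starting from $m_0$. At population $m$, Supervisor picks a safe normal forest $\Phi$ of population $m$, and loses if there is none. Attacker picks $a\in V$, and the play moves to $\mathit{out}_a(\Phi)$. Supervisor wins when Attacker cannot move, or when the new population is zero or dominates an earlier one.

Suppose that Supervisor has a winning strategy. Collect the populations at which she moves, each with one forest that she plays there. The game tree is finite, as shown below, so this is a certificate.

Conversely, given a certificate $F$, she can ensure that the current population $m$ always dominates some $m'\in F$. She starts from $\Phi_{m'}$ and treats each type $t$ in the support of $m$. If $m(t)$ is finite, she adds $m(t)-m'(t)$ copies of a plan already used for $t$. If $m(t)=\omega$, she takes $\omega$ copies of each plan used for $t$. The result $\Phi$ is normal and uses the same plans, each at least as often. Hence $\Phi$ is safe and $\mathit{out}_a(\Phi_{m'})\sqsubseteq\mathit{out}_a(\Phi)$ for all $a$. She therefore never loses.

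It remains to bound the game. In a normal forest, a type with $m(t)=\omega$ contributes $0$ or $\omega$ to each entry of $\mathit{out}_a$. So a move multiplies the sum of the finite entries by at most $K=2|T|K_0$.

Encode $m$ in $\mathbb N^{4|T|}$ as follows. For each type, record its value ($0$ if infinite) and three bits indicating whether the value is zero, finite and positive, or infinite. Pointwise comparison of encodings implies domination. An unfinished play is thus a sequence in $\mathbb N^{4|T|}$ with no increasing pair, whose $n$-th vector has entries at most $K^n$. The length of such sequences is bounded by an Ackermannian function of the dimension and $K$ [11]. Exhaustive search solves the game within the claimed bound. ∎

*Proof of Theorem 8.* The first statement is Lemma 12. In the arena of a plant, a cycle of hidden steps gives arbitrarily long hidden paths in the plant, and hence a hidden cycle. The arena of a convergent plant therefore satisfies (T1), and all its layers are finite. Lemmas 11 and 13 conclude. ∎

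## 5 Hardness against a less informed attacker

Both bounds of Theorem 8 are tight. In particular, the hypothesis $\Sigma_c\subseteq\Sigma_o$ of [10] cannot be dropped.

**Theorem 14.** For nested plants, OC and FOC are $\Sigma^0_1$-hard. For convergent nested plants, they are Ackermann-hard.

A *reset machine* has finitely many control states, an initial state $q_0$, counters $1,\dots,k$, and instructions $(q,\mathit{op},q')$. An operation increments, decrements or resets one counter, and a zero counter cannot be decremented. These machines are monotone: an instruction executable from some values is executable from larger ones, with a result at least as large.

**Lemma 15.**

1. The existence of an infinite run from $(q_0,(0,\dots,0))$ is Ackermann-hard.
2. The existence of some $n$ with an infinite run from $(q_0,(n,0,\dots,0))$ is $\Sigma^0_1$-hard, even if counter 1 is never reset.

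The first item is Schnoebelen's theorem [20]. The second is a form of Mayr's theorem [12], and Appendix A proves it in this form.

**The plant.** Fix a reset machine $M$. We use three groups of events.

- The event $\mathit{tick}$ and the *alarms* listed below are uncontrollable and seen by both parties.
- The event $p$ is seen only by the supervisor. It may be controllable or not.
- The *choices* are controllable and seen by nobody. They are the instructions of $M$ and $\mathit{keep},\mathit{pay},\mathit{more},\mathit{go}$.

The plant has the control states of $M$, two states $x_i,n_i$ for each counter, and states $\mathit{trap},\mathit{ok},\mathit{bad}$. Only $\mathit{bad}$ is secret.

The choices *admissible* at $q$ are the instructions leaving $q$. Those admissible at $x_i$ are $\mathit{keep}$ and $\mathit{pay}$. For each choice $c$ admissible at $y$, add a state $[y,c]$ and transitions
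$$y\xrightarrow{c}[y,c],\qquad [y,c]\xrightarrow{c'}\mathit{trap}\quad\text{for every choice }c'\neq c.$$
For each instruction $\tau=(q,\mathit{op},q')$ and each counter $i$, add
$$[q,\tau]\xrightarrow{\mathit{tick}}q',\qquad [x_i,\mathit{keep}]\xrightarrow{\mathit{tick}}x_i,\qquad n_i\xrightarrow{\mathit{tick}}x_i,$$
and add $[q,\tau]\xrightarrow{p}n_i$ if $\tau$ increments $i$.

A state *raises* an alarm if it has a transition to $\mathit{bad}$ on this alarm, and *covers* it if it has one to $\mathit{ok}$. These transitions are as follows.

| Alarm | Raised by | Covered by |
|---|---|---|
| $\natural$ | $\mathit{trap}$ | no state |
| $\alpha$ | every $q$ and every $[x_i,\mathit{pay}]$ | every $[q,\tau]$ |
| $\alpha_i$ | $[q,\tau]$ if $\tau$ decrements $i$ | $[x_i,\mathit{pay}]$ |
| $\beta_i$, if some instruction resets $i$ | $[x_i,\mathit{keep}]$ | $[q,\tau]$ if $\tau$ does not reset $i$ |

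*Round $r$* consists of the compatible runs with $r$ ticks and no alarm. A supervisor is opaque iff every alarm raised in a round is covered in that same round.

The *entries* of round $r$ are its runs that end with a tick, or the empty run if $r=0$. The round *starts in* $(q,v)$, where $v\in\mathbb N^k$, if its entries have pairwise distinct histories and consist of one *leader*, ending in $q$, and $v(i)$ *tokens* ending in $x_i$ for each $i$.

**Lemma 16.** Suppose that a round starts in $(q,v)$. The supervisor can avoid all leaks from this round on iff $M$ has an infinite run from $(q,v)$.

*Proof.* Suppose that there is no leak. If an admissible choice and a second choice were enabled at an entry, both could occur in a row, since the supervisor sees neither. Then $\natural$ would leak. So each entry takes at most one choice.

The leader raises $\alpha$, and must therefore take exactly one instruction $\tau=(q,\mathit{op},q')$. The next round starts in some $(q',v')$. Its tokens come from the kept tokens, with at most one more in $x_i$ if $\tau$ increments $i$.

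If $\tau$ decrements $i$, then $\alpha_i$ forces a token in $x_i$ to pay, so $v(i)\geq1$ and $v'(i)\le v(i)-1$. If $\tau$ resets $i$, then $\beta_i$ is not covered, so no token in $x_i$ is kept. In all cases $\tau$ is executable from $v$, with a result at least $v'$. By induction and monotonicity, the successive instructions form an infinite run.

Conversely, given an infinite run, let the leaders follow it, and never disable $p$. For a decrement of $i$, one token in $x_i$ pays. For a reset of $i$, no choice is enabled for the tokens in $x_i$. All other tokens are kept. These decisions are consistent because the histories are distinct. Successive rounds start in the successive configurations of the run, and each raised alarm is covered. ∎

*Proof of Theorem 14.* With initial state $q_0$, the plant is nested and convergent. Lemmas 15 and 16 give Ackermann-hardness of OC, which coincides with FOC by Theorem 8.

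For undecidability, use instead a new initial state $s$, with admissible choices $\mathit{more}$ and $\mathit{go}$ and with transitions
$$[s,\mathit{more}]\xrightarrow{p}s,\qquad[s,\mathit{more}]\xrightarrow{\mathit{tick}}x_1,\qquad[s,\mathit{go}]\xrightarrow{\mathit{tick}}q_0 .$$
The state $s$ raises $\alpha$, and $[s,\mathit{go}]$ covers it.

Round 0 has no leak iff, for some $n$, the supervisor chooses $\mathit{more}$ and allows $p$ at the histories $p^j$ with $j<n$, and chooses $\mathit{go}$ at $p^n$. Round 1 then starts in $(q_0,(n,0,\dots,0))$. By Lemmas 15 and 16, OC is $\Sigma^0_1$-hard. The opaque supervisors of this plant have finite layers, so by Lemma 11 the same reduction applies to FOC. ∎

## 6 Classification of all architectures

The *kind* of an event is the subset of $\{o,c,a\}$ recording which of $\Sigma_o,\Sigma_c,\Sigma_a$ contain it. An *architecture* is a set of kinds. Its plants are those all of whose events have a kind in this set. The architecture *allows* a set such as $\Sigma_o\setminus\Sigma_a$ if that set is non-empty in one of its plants.

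**Theorem 17.** Restrict OC to the plants of a fixed architecture.

1. If the architecture allows each of $\Sigma_o\setminus\Sigma_a$, $\ \Sigma_c\setminus\Sigma_a$ and $\Sigma_a\setminus(\Sigma_o\cup\Sigma_c)$, then OC is $\Sigma^1_1$-complete.
2. Otherwise, if it allows each of $\Sigma_o\setminus\Sigma_a$, $\ \Sigma_c\setminus(\Sigma_o\cup\Sigma_a)$ and $\Sigma_a\setminus\Sigma_c$, then OC is $\Sigma^0_1$-complete.
3. In all other cases, OC is decidable.

FOC is $\Sigma^0_1$-complete in the first two cases, and coincides with OC in the third.

*Proof.* We first observe, as [2] does for observable strategies, that the events of $\Sigma_a\cap\Sigma_c$ may be deleted. Disabling them everywhere removes the observations that contain one of them, and leaves the runs of every other observation unchanged. It thus preserves opacity, and deletion does not change the answer to OC or FOC.

**First case.** The architecture contains the kind $\{a\}$. It also contains either $\{o,c\}$, or both $\{o\}$ and $\{c\}$. The two variants of the reduction in Section 3 treat these two possibilities.

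**Second case.** The architecture does not contain $\{a\}$, since the first case would then apply. Its plants are therefore nested after deletion, and Theorem 8 gives the upper bound. It contains $\{o,a\}$, $\{c\}$, and one of $\{o\}$ and $\{o,c\}$. These are the kinds used in Section 5.

**Third case.** Consider a plant after deletion. One of the three sets in item 1 is empty, so $\Sigma_o\subseteq\Sigma_a$, or $\Sigma_c=\emptyset$, or $\Sigma_a\subseteq\Sigma_o$. One of the three sets in item 2 is also empty. This leaves four situations.

- If $\Sigma_c=\emptyset$, there is only one supervisor to check.
- If $\Sigma_a=\emptyset$, it suffices to check the supervisor that enables everything.
- If $\Sigma_a\cup\Sigma_c\subseteq\Sigma_o$, the algorithm of [10] decides whether an opaque supervisor exists, and computes a most permissive one, which is finite-state.
- If $\Sigma_o\subseteq\Sigma_a$, the problem is a finite safety game [7], as we now recall.

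For $w\in\Sigma_a^+$, let $B(w)$ be the set of last states of the compatible runs with observation $w$ that end with an event of $\Sigma_a$. Let $B(\varepsilon)=I$. The decision cannot change during hidden events. So $B(w)$ and $f(\pi_o(w))$ determine whether $w$ leaks, and determine each $B(wa)$.

Associate with a history $h$ the family of non-empty sets $B(w)$ such that $\pi_o(w)=h$ and $w$ is empty or ends in $\Sigma_o$. This family and $f(h)$ determine whether some $w$ with $\pi_o(w)=h$ leaks. They also determine the family of each $he$. The families are thus the positions of a finite safety game, in which positional strategies suffice. ∎

## 7 Buffered control with separate observations

We use the timed automata (TAs) of [2]. These are TAs [1] with private and final locations. Each edge carries a letter of an alphabet $\Lambda$ or is silent, and carries a control label in a set $C$ or is uncontrollable. A run now goes from the initial configuration to the first final location it reaches. It is *private* if it visits a private location, and *public* otherwise.

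The *time regions* are the sets $\{n\}$ and $(n,n+1)$ for $n\in\mathbb N$. For $X\subseteq\Lambda$, the *$X$-trace* of a run lists, for each time region up to the one in which the run ends, the word of letters of $X$ emitted in that region. We give the controller an alphabet $O\subseteq\Lambda$ and the attacker an alphabet $A\subseteq\Lambda$. The setting of [2] is $O=A=\Lambda$.

At the start of each time region, an *$N$-sequential strategy* reads the $O$-trace of the earlier regions and announces subsets $\gamma_1,\dots,\gamma_k$ of $C$, with $1\le k\le N$. In a region $\{n\}$ we require $k=1$, and a compatible run uses only control labels in $\gamma_1$. In a region $(n,n+1)$, a compatible run must admit switching times $n=t_0<\dots<t_k=n+1$ such that its control labels at times in $(t_{j-1},t_j]\cap(n,n+1)$ belong to $\gamma_j$.

The strategy is *weakly opaque* if the $A$-trace of each compatible private run is that of a compatible public run. It is *non-blocking* if some run is compatible. In the next theorem, the TA, $O$, $A$ and $N$ form the input.

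**Theorem 18.**

1. The existence of a weakly opaque $N$-sequential strategy is $\Sigma^1_1$-complete, with or without the non-blocking requirement.
2. For $A\subseteq O$, it is decidable and Ackermann-complete without this requirement.
3. For $A\subseteq O$, it is undecidable with this requirement.

The lower bounds hold for one clock and $N=1$. In items 2 and 3 they hold for $A=\emptyset$, that is, against an attacker who sees only the time region in which the run ends.

*Proof.* Appendix B proves the upper bounds. For $A\subseteq O$, it builds an arena satisfying (T2), because decisions are taken only at changes of time region, which the attacker sees. We give the lower bounds, using one clock $z$.

**Item 1.** Take the four-event plant of Section 3, with $O=\{0,1\}$ and $A=\{\bar0,\bar1\}$. Make its edges uncontrollable, with guard $z=0$, and enter its components by silent uncontrollable edges.

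From each accepting state, add a silent edge with guard $z=1$ to a final location, which is private for $\mathit{Init}$ and $\mathit{Ask}$ and public for $\mathit{Ans}$. This edge is uncontrollable for $\mathit{Init}$, and has control label $c$ otherwise. Say that a strategy admits $x$ if it enables $c$ at time 1 after reading $\varphi(x\#)$. Weak opacity is again condition $(*)$. The run for $\mathit{Init}$ makes every strategy non-blocking.

**Item 2.** Take the plant of Section 5 with initial state $q_0$ and $p$ uncontrollable, and number its alarms $1,\dots,R-1$. Let $O=\{p\}$ and $A=\emptyset$. The final locations are $\mathit{ok}$ and $\mathit{bad}$, and only $\mathit{bad}$ is private.

Choices and $p$ have guard $z=0$. Ticks have guard $z=R$ and reset $z$. Alarm $j$ has guard $z=j$. Only $p$ emits a letter, and only choices are controllable, each with its own label.

The choices of round $r$ occur at time $rR$, before any $p$ of that round. The trace read by the strategy at that time carries exactly the history of the entry. A run ends at time $rR+j$ iff it takes alarm $j$ in round $r$. Weakly opaque strategies therefore correspond to opaque supervisors, and Lemmas 15 and 16 apply.

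**Item 3.** Take a machine as in Lemma 15(2), so that there is no alarm $\beta_1$. Give its plant an initial state $s$ with admissible choices $\mathit{more}$ and $\mathit{go}$, and with transitions
$$[s,\mathit{more}]\xrightarrow{\mathit{tick}}s,\qquad[s,\mathit{more}]\xrightarrow{p}n_1,\qquad[s,\mathit{go}]\xrightarrow{\mathit{tick}}q_0.$$
The new states raise and cover no alarm. Translate this plant as in item 2. A strategy is then non-blocking iff some alarm can occur.

Suppose that a weakly opaque strategy never takes $\mathit{go}$ at $s$. Then $\alpha$ is never covered, so no token pays. The trap is also avoided, so no alarm occurs at all. A non-blocking weakly opaque strategy thus takes $\mathit{go}$ at some point, and the next round starts in some $(q_0,(n,0,\dots,0))$. By Lemma 16, $M$ has an infinite run from there.

Conversely, given such a run, choose $\mathit{more}$ for $n$ rounds and then $\mathit{go}$, keeping all tokens. Continue as in Lemma 16. The leader raises $\alpha$, so this strategy is non-blocking. ∎

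## 8 Conclusion

Opacity control against an attacker who knows the supervisor is undecidable for finite automata. It has two independent sources of undecidability: incomparable observations, and control of events that nobody sees by a better informed supervisor. Among architectures there are no others. Forbidding hidden cycles removes the second source but not the first. Tables 1 and 2 summarise the results.

**Table 1.** Existence of an opaque supervisor.

| Alphabets | All plants | Convergent plants |
|---|---|---|
| $\Sigma_o\subseteq\Sigma_a$ | decidable [7] | decidable [7] |
| $\Sigma_a\cup\Sigma_c\subseteq\Sigma_o$ | decidable [10] | decidable [10] |
| $\Sigma_a\subseteq\Sigma_o$ | $\Sigma^0_1$-complete (Theorems 8, 14) | Ackermann-complete (Theorems 8, 14) |
| arbitrary | $\Sigma^1_1$-complete (Theorem 5) | $\Pi^0_1$-complete (Theorem 5) |

**Table 2.** Existence of a weakly opaque $N$-sequential strategy.

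| Alphabets | General strategy | Non-blocking strategy |
|---|---|---|
| $A=O$ | 2EXPTIME-complete [2] | 2EXPTIME-complete [2] |
| $A\subseteq O$ | Ackermann-complete (Theorem 18) | undecidable (Theorem 18) |
| arbitrary | $\Sigma^1_1$-complete (Theorem 18) | $\Sigma^1_1$-complete (Theorem 18) |

Theorem 17 concerns opacity alone, and some of its decidable cases use the freedom to block visible events. Classifying architectures under additional liveness requirements is a natural next step. Another is to find structural conditions on plants that bound the populations, and so give elementary algorithms.

## A Proof of Lemma 15(2)

We use the budget technique of [12, 20]. Let $P$ be a deterministic two-counter machine, started with both counters at zero, and call its counters 2 and 3. Make it increment a counter 4 before each step. When it halts, make it empty counters 2, 3 and 4 by test-and-decrement loops, and then restart.

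Now use counter 1 as a budget. Precede each increment by a decrement of counter 1, and follow each decrement by an increment of counter 1. Replace the zero branch of each test by a reset of the tested counter. The result is a reset machine that never resets counter 1. Measured between these pairs of instructions, the sum of the counters never increases. It decreases exactly when a non-zero counter is reset.

If $P$ halts, a large enough budget gives a periodic infinite run. Conversely, consider an infinite run with initial budget $n$. Counter 4 never exceeds $n$, so each pass simulates at most $n$ steps of $P$, and the emptying loops terminate. There are thus infinitely many passes, each starting with counters 2, 3 and 4 at zero. At most $n$ of them reset a non-zero counter. Any other pass is a faithful halting computation of $P$. ∎

## B Upper bounds of Theorem 18

We enrich the TA in three steps. Each edge of the result is tagged with the announced sequences $d=\gamma_1\cdots\gamma_k$ under which it may be taken. Unless stated otherwise, it carries all tags.

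**Time marks.** As in [2], add a clock $z$ and two modes. Original edges require $z=0$ in the integer mode, which is initial, and $0<z<1$ in the open mode. An edge emitting $\triangleright$, with guard $0<z<1$, leads from the integer mode to the open mode. An edge emitting $\blacktriangleright$, with guard $z=1$, leads back and resets $z$.

**Switching times.** Store in the location an index $j\le N$, set to 1 initially and by each time mark. An original edge with control label $\kappa$ is tagged with $d$ iff $j\leq k$ and $\kappa\in\gamma_j$. In the open mode, a silent edge with guard $z<1$ increments $j$ and resets a new clock $y$. It is tagged with $d$ iff $j<k$. When $j>1$, this edge and all original edges also require $y>0$.

Switching times thus increase strictly, and an original edge taken at a switching time uses the earlier set. The sequence need not be exhausted, since the remaining switching times can be placed after the last edge of the region.

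**End of a run.** Store whether a private location has been visited. From a final location, the only edge emits $\triangledown$. It leads to a sink $\mathit{bad}$ if such a visit occurred, and to a sink $\mathit{ok}$ otherwise.

The region automaton [1] of this TA is finite and has the same sequences of tagged edges. Compatible runs correspond to its paths to a sink that respect, in each time region, the announced sequence. Weak opacity and the non-blocking property are therefore arithmetical conditions on the strategy. This proves the $\Sigma^1_1$ bound.

Now let $A\subseteq O$, and treat the letters of $\Lambda\setminus O$ as silent. Build an arena with $H=O\setminus A$ and $V=A\cup\{\triangleright,\blacktriangleright,\triangledown\}$. A type consists of a non-empty set of states of the region automaton, a mode, and a status, which is either *free* or *committed to $d$*. A free type offers all sequences that are legal in its mode. A committed type offers only its own sequence. The initial type is free.

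Define $\mathit{cl}$ and $\mathit{next}$ as in Section 4.1, using delays and the transitions tagged with the current decision. The next type is free after $\triangleright$ or $\blacktriangleright$, and is committed to the current decision after any other letter. A pair is covering if its closure contains a state whose location is not $\mathit{bad}$.

The strategies of this arena are the $N$-sequential strategies, restricted to the traces that occur. Only a layer whose word ends in $\triangledown$ can lack a covering node. It does so exactly when its $A$-trace belongs to a private run and to no public run. Winning is thus the same as weak opacity. The arena has elementary size, and it satisfies (T2) because hidden letters lead to committed types. Lemma 13 gives the Ackermannian bound. ∎
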